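# Acoustoelectric current in a disordered quantum channel: exact theory of the giant oscillations

Claude

*Autonomous unpublished manuscript*

**Abstract.** The d.c. current driven by a surface acoustic wave through a disordered quantum channel is calculated to first order in the frequency, and to all orders in both the impurity potential and the wave amplitude. In a localized channel with any number of coupled modes, the current is shown to be self-averaging. It is given by a closed formula containing only the electron density and the localization length of the undriven wire. For a weakly disordered mode, a second formula covers the whole crossover from ballistic to localized transport. When the modes do not mix, the giant oscillations have a universal line shape built from Airy functions. In the localized regime the current is periodic in the channel length and vanishes at an even number of acoustic wavelengths.

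## I. Introduction

A surface acoustic wave (SAW) travelling along a narrow electron channel produces a d.c. current in the absence of any bias. Shilton *et al.* [1] found that this current has large peaks at the steps of the quantized conductance.

Totland and Galperin [2] traced the peaks to the slow electrons of the highest occupied mode. They stressed that impurities can control these electrons even when the lower modes are ballistic. Their calculation uses the Boltzmann equation, keeps the second order in the SAW amplitude, and represents impurity scattering and escape by a model relaxation rate. However, a one-dimensional mode whose mean free path is shorter than the channel is Anderson localized, so a kinetic equation does not apply to it.

Later work concentrated on clean channels. It treated phonon drag [3], quantum effects in constrictions [4,5], and strong waves [6,7]. Levinson, Entin-Wohlman and Wölfle [5] showed, at second order in the amplitude, that the low-frequency effect is adiabatic pumping and requires reflection.

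For disordered pumps, the charge is known to be quantized if the Fermi level lies in a gap [8], and to fluctuate in sign in small metallic samples [9]. Chern *et al.* [10] explained how a gapless Anderson insulator pumps through individual resonances. To our knowledge, the resulting current has not been calculated for a travelling wave.

Two ideas from the static theory will be important. One is Gazaryan's formula for the mean intensity inside a random layer [11]. The other is that a localized state exchanges particles almost exclusively with one reservoir, which produces a step in the density profile [12]. We prove a form of this second statement for a multimode, inhomogeneous channel, and show that the SAW generates a current by moving the step.

The main results are Eq. (16) for a localized channel, Eq. (20) for the crossover, and Eq. (23) for the shape of the peaks.

## II. Formulation of the problem

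We describe noninteracting electrons on a strip $N$ sites wide. The transverse slices are labelled by $x=-L/2,\dots,L/2$. Until Sec. IV the lattice constant, the hopping energy and $\hbar$ equal one. The Hamiltonian is

$$
(H\psi)_x=-\psi_{x+1}-\psi_{x-1}+(h+W_x+V_x)\psi_x . \tag{1}
$$

The $N\times N$ matrix $h$ contains the transverse nearest-neighbour hopping and a constant gate potential. The impurity potential $W_x$ is diagonal. Its entries are independent and identically distributed on $[-W_0,W_0]$, with a probability density not exceeding $\rho_0$. It mixes all the transverse modes and need not be weak. In the leads $h=W=V=0$, so that $N$ modes propagate there at each energy $E=-2\cos k$ in $(-2,2)$.

The drive is $V_x=u(x/L,\varphi)$, where $\varphi=\omega t$. The function $u$ is periodic in $\varphi$, and both $u$ and $\partial_\varphi u$ are continuous. A SAW with velocity $w=\omega/q$ and wavelength $\lambda=2\pi/q$ corresponds to

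$$
V_x=U\cos(qx-\varphi),\qquad a\equiv qL/2 . \tag{2}
$$

To first order in $\omega$, and at any amplitude, the current is given by the pumping formula [13]:

$$
j=2e\,\frac{\omega}{2\pi}\int_{-2}^{2}dE\,(-f_0')\,Q(E),\qquad
Q(E)=-\oint d\varphi\sum_x\nu^L_x\,\partial_\varphi V_x . \tag{3}
$$

Here $f_0$ is the Fermi function and the factor 2 accounts for spin. The quantity

$$
\nu^L_x=\frac{\sin k}{\pi}\,{\rm tr}\,G_{x,-L/2}\,G_{x,-L/2}^\dagger \tag{4}
$$

is the part of the local density of states supplied by the left lead, $G$ being the retarded Green function at fixed $\varphi$. Together with its right counterpart it makes up the full local density of states, $\nu_x=\nu_x^L+\nu_x^R$. The explicit peak formulas of Ref. [2] are also of first order in $\omega$.

Angular brackets will denote the impurity average, and a bar the average over $\varphi$.

Let $n(E)$ be the number of states below $E$, per unit length and per spin, of the infinite undriven strip, and let $\nu=dn/dE$. The transfer matrices are real and symplectic:

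$$
M_x=\begin{pmatrix}h+W_x+V_x-E&-1\\ 1&0\end{pmatrix}. \tag{5}
$$

We use two published facts.

**(i)** At $V=0$ and any real $E$, the Lyapunov exponents satisfy $\gamma_1\ge\dots\ge\gamma_N>0$. For $\mu\le N$,
$$
r^{-1}\big\langle\ln\|{\wedge^\mu}(M_r\cdots M_1)\,\mathbf v\|\big\rangle\to\Lambda_\mu(E)\equiv\gamma_1+\dots+\gamma_\mu \quad (r\to\infty),
$$
uniformly over the unit $\mu$-vectors $\mathbf v$ that represent isotropic subspaces. The operator norm gives the same limit [14].

**(ii)** Let a self-adjoint operator contain independent site energies of bounded density at the sites $\alpha$ and $\beta$. Then $\langle|G_{\alpha\beta}|^{1/2}\rangle$ is bounded by a constant that depends only on their distribution [15].

We write $\gamma(E)\equiv\gamma_N(E)$, so that $1/\gamma$ is the localization length.

## III. General expressions for acoustoelectric current

In subsections A–C we let $L\to\infty$ with the function $u$ and the disorder fixed. For the SAW this means that $qL$ and $U$ are fixed and arbitrary. The energy, the phase and $y=x/L\in(-\frac12,\frac12)$ are held fixed until we integrate over them.

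### A. Escape widths

Remove everything to the right of slice $x$, and let $g_x$ be the last diagonal block of the remaining Green function. Then

$$
g_x=(E-h-W_x-V_x-g_{x-1})^{-1},\qquad g_{-L/2-1}=-e^{ik}. \tag{6}
$$

Write $g_x=A_x-i\Gamma_x$ with real symmetric $A_x$ and $\Gamma_x$. The matrix $\Gamma_x$ is the width for escape to the left lead. By (6), $\Gamma_x=g_x^\dagger\Gamma_{x-1}g_x$, so it is positive definite. By (ii), $\|g_x\|$ is bounded in probability.

Let $\Psi_x$ be the $N\times N$ matrix solution with $\Psi_{-L/2-1}=1$ and $\Psi_{-L/2}=e^{-ik}$. It obeys $\Psi_x=-g_x\Psi_{x+1}$. Therefore

$$
\|\Gamma_x\|=\sin k\,/\,\sigma_{\min}(\Psi_{x+1})^2 , \tag{7}
$$

where $\sigma$ denotes singular values.

Stack $\Psi_{x+1}$ and $\Psi_x$ into a $2N\times N$ matrix. Its smallest singular value differs from that of $\Psi_{x+1}$ by a factor of at most $1+\|g_x\|$. The stacked matrix is proportional to $MC\binom{1}{i}$, where $M=M_x\cdots M_{-L/2}$ and $C$ is a fixed real symplectic matrix.

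Now decompose $MC=O_1\,{\rm diag}(\sigma,\sigma^{-1})\,O_2$, with $O_{1,2}$ orthogonal and symplectic. The matrix $O_2$ multiplies $\binom1i$ on the right by a unitary matrix. Hence the singular values of $MC\binom1i$ are $(\sigma_\mu^2+\sigma_\mu^{-2})^{1/2}$. Up to a term bounded in probability, this gives
$$
-\tfrac12\ln\|\Gamma_x\|=\ln\sigma_N(M)=\ln\|{\wedge^N}M\|-\ln\|{\wedge^{N-1}}M\| .
$$

To evaluate these norms, fix $\delta>0$ and an energy $E_*$. Choose a block length $r$ for which both averages in (i) are within $\delta$ of $\Lambda_\mu(E_*)$. They remain within $2\delta$ if the $r$ energies in the block are chosen arbitrarily from a small neighbourhood of $E_*$. Iterating such blocks shows, in particular, that $\Lambda_\mu$ is continuous.

Cover the range of $E-u$ by finitely many of these neighbourhoods. Divide the channel into finitely many intervals, in each of which $E-u$ stays in one neighbourhood, and cut each interval into blocks of the corresponding length. The leftover slices contribute $O(1)$.

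- From above, $\ln\|{\wedge^\mu}M\|$ is bounded by a sum of independent, bounded block terms.
- From below, apply the blocks successively to a fixed isotropic $\mathbf v$. Its image stays isotropic, so the conditional mean of each increment of $\ln\|\mathbf v\|$ is controlled by (i). The deviations from these means are bounded martingale differences.

The law of large numbers applies to both bounds. Letting $\delta\to0$, and repeating the argument from the right end, we obtain in probability

$$
\frac{\ln\|\Gamma^L\|}{L}\to-2\int_{-1/2}^{y}\gamma(E-u)\,dy',\qquad
\frac{\ln\|\Gamma^R\|}{L}\to-2\int_{y}^{1/2}\gamma(E-u)\,dy' . \tag{8}
$$

The two rates coincide at a unique point $X(E,\varphi)$, which we call the *watershed*:

$$
\int_{-L/2}^{X}\gamma(E-V)\,dx=\int_X^{L/2}\gamma(E-V)\,dx . \tag{9}
$$

For $y<X/L$, both $\|\Gamma^L\|$ and $\|\Gamma^R\|/\|\Gamma^L\|$ tend to zero in probability.

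### B. Division of the states between the reservoirs

Equation (8) describes typical widths, whereas $\langle\nu_x^{L,R}\rangle$ comes from rare narrow resonances. We control these by averaging over the impurities near $x$.

Take a block $B$ of three consecutive slices containing $x$. Eliminating the rest of the system gives

$$
G_B=(E-K+i\Gamma^L+i\Gamma^R)^{-1},\qquad
\sum_{x'\in B}\nu^{L,R}_{x'}=\frac1\pi\,{\rm tr}\,G_B\Gamma^{L,R}G_B^\dagger . \tag{10}
$$

The real symmetric matrix $K$ is the Hamiltonian of the block plus the shifts $A^L$ and $A^R$ on its outer slices. The matrices $A^{L,R}$ and $\Gamma^{L,R}$ are independent of the $3N$ site energies $W$ inside $B$.

Let $\Omega=[-W_0-1,W_0+1]^{3N}$. After a common shift of all coordinates by any $\eta\in[0,1]$, this cube still contains the support of $W$. We integrate over $\eta$ and then extend that integral to the real line. The average over $W$ is thus bounded by

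$$
\langle\nu_x^{L,R}\rangle_W\le\rho_0^{3N}\!\int_\Omega P^{L,R}\,dW,\qquad
P^{L,R}=\frac1\pi\int_{-\infty}^\infty d\eta\;{\rm tr}\,G_B\Gamma^{L,R}G_B^\dagger\Big|_{E\to E-\eta}, \tag{11}
$$

where $A^{L,R}$ and $\Gamma^{L,R}$ are kept fixed in the $\eta$ integral.

The matrix $K-i\Gamma^L-i\Gamma^R$ has no real eigenvalue. Indeed, the corresponding eigenvector would vanish on the first slice, and then on the other two. Each eigenvalue therefore contributes a normalized Lorentzian to $-\pi^{-1}{\rm Im\,tr}\,G_B$, and

$$
P^L+P^R=3N,\qquad \langle\nu_x\rangle\le{\rm const}, \tag{12}
$$

uniformly in $x$, $E$, $\varphi$ and $L$. The second relation is a Wegner estimate.

We now show that $\int_\Omega P^R\,dW\to0$ along any sequence with bounded $A^{L,R}$, with $\|\Gamma^L\|\to0$ and with $\|\Gamma^R\|/\|\Gamma^L\|\to0$. It suffices to consider subsequences along which $A^{L,R}$ and $\Gamma^L/\|\Gamma^L\|$ converge. Let $\mathbf v$ be a unit eigenvector of the limit of $\Gamma^L/\|\Gamma^L\|$ with eigenvalue 1.

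*For almost every $W$, the limiting $K$ has simple spectrum and no eigenvector orthogonal to $\mathbf v$.* This property is equivalent to $\det(\mathbf v,K\mathbf v,\dots,K^{3N-1}\mathbf v)\ne0$. The determinant is a polynomial in $W$, so one example is enough.

The graph of nonzero off-diagonal elements of $K$ is connected, because $A^{L,R}$ affect neither the middle slice nor its bonds to the outer slices. Take site energies $tb_\alpha$ with distinct $b_\alpha$, and let $t\to\infty$. The spectrum is then simple.

Consider the eigenvector concentrated at $\alpha$, and let $r$ be the graph distance from $\alpha$ to the support of $\mathbf v$. In perturbation theory, its overlap with $\mathbf v$ is
$$
t^{-r}\sum_{\text{paths}} v_\beta\,\frac{\prod_{\text{bonds}}K}{\prod_{\alpha'\ne\alpha}(b_\alpha-b_{\alpha'})}+O(t^{-r-1}).
$$
The sum runs over paths of length $r$ from $\alpha$ to sites $\beta$ in that support, and $\alpha'$ runs over the sites of the path. Different shortest paths have different sets of sites. The sum is thus a nonzero polynomial in the variables $(b_\alpha-b_{\alpha'})^{-1}$. A generic choice of $b$ makes it nonzero for every $\alpha$, which proves the assertion.

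For such a $W$, and far enough along the sequence, $K-i\Gamma^L-i\Gamma^R$ is diagonalizable with bounded condition number. All its eigenvalues satisfy $|{\rm Im}\,z|\ge c\|\Gamma^L\|$ with some $c>0$. Hence $\int\|G_B\|^2d\eta=O(1/\|\Gamma^L\|)$ and
$$
P^R=O(\|\Gamma^R\|/\|\Gamma^L\|)\to0 .
$$
By (12) and dominated convergence, $\int_\Omega P^RdW\to0$.

This integral is bounded, and by subsection A the conditions on $A^{L,R}$ and $\Gamma^{L,R}$ hold in probability for $y<X/L$. Consequently $\langle\nu^R_x\rangle\to0$ to the left of the watershed. Likewise $\langle\nu^L_x\rangle\to0$ to its right. With $\Theta$ the step function,

$$
\big\langle\,|\nu_x^L-\Theta(X-x)\,\nu_x|\,\big\rangle\to0\qquad(y\ne X/L). \tag{13}
$$

### C. Current in a localized channel

It remains to treat the full density of states. Let $x(y)$ be the slice nearest to $Ly$. For any integrable function $\tau(E,y,\varphi)$,

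$$
\int dE\,dy\,d\varphi\;\tau\,\big[\nu_{x(y)}(E,\varphi)-\nu(E-u)\big]\to0 \tag{14}
$$

in the mean, that is, in $L^1$ with respect to the disorder.

To prove this, note that $\langle\nu_x\rangle$ and $\nu$ are bounded by the Wegner estimate. We may therefore take $\tau$ continuous, with compact support inside the band. Then $\int dE\,\tau\nu_x={\rm tr}\,[\tau(H)]_{xx}$.

Since $H$ is bounded, $\tau$ can be approximated uniformly by polynomials in $E$. The quantity ${\rm tr}\,[H^r]_{xx}$ depends only on the slices within distance $r$ of $x$. Its mean tends to $\int E^r\nu(E-u)\,dE$, and the variance of its weighted average along the channel is $O(1/L)$. This proves (14).

We now insert (13) into (3), using (12) for dominated convergence. We then apply (14) with $\tau=(-f_0')\,\Theta(X/L-y)\,\partial_\varphi u$, and use $-\nu\,\partial_\varphi u=\partial_\varphi n(E-u)$. The outcome is

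$$
j=\frac{e\omega}{\pi}\int dE\,(-f_0')\oint d\varphi\int_{-L/2}^{X(E,\varphi)}dx\;\partial_\varphi n(E-V)+o(e\omega L). \tag{15}
$$

This holds for any profile $u$, including a screened wave. For the wave (2) we have $\partial_\varphi=-q^{-1}\partial_x$, and the integral over $x$ is elementary.

**Result 1.** *For any $N$, any disorder of the form described in Sec. II, any $U$ and $qL$, and any nonzero temperature, the adiabatic current satisfies $\langle|j-j_\infty|\rangle=o(|e|w)$ as $L\to\infty$, where*

$$
\boxed{\;j_\infty=2ew\int dE\,(-f_0')\;\overline{\,n(E-U\cos\varphi)-n\big(E-U\cos(qX-\varphi)\big)\,}\;} \tag{16}
$$

*and $X(E,\varphi)$ is defined by Eq. (9).*

The formula therefore describes individual samples as well as the ensemble mean. The phase average is continuous in $E$, so the zero-temperature limit may be taken afterwards.

### D. Weak scattering at arbitrary ratio of length to mean free path

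Now let $N=1$, and let $W_x$ be $L^{-1/2}$ times a bounded random variable of zero mean. Absorb $h$ into $V$, and assume that $V$ is smooth in $x/L$ and vanishes at both ends, which makes the contacts reflectionless. We also assume $E-V=-2\cos k(x,\varphi)$ with $0<k<\pi/2$. Locally,
$$
n=k/\pi,\qquad \gamma=\langle W^2\rangle/(8\sin^2k).
$$

Let $\chi_x$ be the right-moving solution of unit flux in the clean channel. Its WKB form is $(2\sin k)^{-1/2}e^{i\theta_x}[1+O(1/L)]$, with $\theta_x=\sum_{x'\le x}k(x')$. Write $\psi=c_+\chi+c_-\chi^*$. On crossing site $x$, the vector $(c_+,c_-)$ is multiplied exactly by

$$
1-iW_x\begin{pmatrix}|\chi_x|^2&\chi_x^{*2}\\-\chi_x^2&-|\chi_x|^2\end{pmatrix}. \tag{17}
$$

The three real coefficients in (17) are $W_x(1,\cos2\theta_x,\sin2\theta_x)/(2\sin k)$ to leading order. The factors $e^{2i\theta}$ and $e^{4i\theta}$ average out. The covariance matrix of the coefficients, summed over a macroscopic segment, thus tends to
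$$
{\rm diag}(1,\tfrac12,\tfrac12)\,s,\qquad s=2\int\gamma\,dx .
$$

By the central limit theorem for products of independent matrices close to the identity [16], the transfer matrix of the segment converges to the same diffusion as in a uniform wire, run for the time $s$. The wave enters only through this optical length. In the limit, the phase of the reflection amplitude is uniform and independent of its modulus.

Let $r_1$ and $r_2$ be the reflection amplitudes of the left and right segments as seen from $x$, and let $R_i=|r_i|^2$. They are independent. Summing the multiple reflections gives

$$
\nu^L_x=\frac{|\chi_x|^2}{2\pi}\,\frac{(1-R_1)\,|1+r_2\chi_x^*/\chi_x|^2}{|1-r_1r_2|^2}. \tag{18}
$$

The last fraction is at most $16/(1-R_1)$. Its second moment is bounded, because the factors (17) have mean 1 and deviate from it by $O(L^{-1/2})$. We may therefore pass to the limit inside the average.

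Averaging over the two phases gives $\langle\nu_x^L\rangle\to\nu(E-V)\,p$, where
$$
p=\Big\langle\frac{(1-R_1)(1+R_2)}{2(1-R_1R_2)}\Big\rangle .
$$
This function depends only on the optical lengths $s_L$ and $s_R$ of the two segments. It is half the mean intensity in a uniform random layer, for which Gazaryan [11] obtained

$$
p=\frac12+\frac{1}{2\sqrt{\pi S}}\int_{-\infty}^{\infty}e^{-(\zeta-d)^2/S}\,(\zeta\tanh\zeta)'\,d\zeta,\qquad
S=s_L+s_R,\quad d=\frac{s_R-s_L}{2}. \tag{19}
$$

From one end of the channel to the other, $p$ drops by the mean reflection probability $\langle R\rangle$. Dominated convergence in (3) now gives the second result.

**Result 2.** *For a weakly scattering mode without turning points, at zero temperature and for any $S$, $qL$ and amplitude,*

$$
\boxed{\;\langle j\rangle=\frac{e\omega}{\pi}\oint d\varphi\int_{-L/2}^{L/2}dx\;p(s_L,s_R)\,\partial_\varphi n(E-V)+o(e\omega L)\;} \tag{20}
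$$

*where $E$ is the Fermi energy, $s_L=2\int_{-L/2}^x\gamma(E-V)\,dx'$ and $s_R=2\int_x^{L/2}\gamma(E-V)\,dx'$.*

The integrand is bounded, so the regions in which $V$ is switched off may subsequently be shrunk to a negligible fraction of $L$. We can then use (20) with the wave (2). For $S\to\infty$, $p$ tends to $\Theta(s_R-s_L)$, and (20) takes the form (15).

## IV. Analysis of important limiting cases

We restore physical units. Except in Eq. (23), the thermal average over $E$ is omitted.

### A. Localized channel

#### 1. Dependence on the length

Increasing $L$ by $2\lambda$ adds one full period of $\gamma(E-V)$ to each side of (9) and leaves $X$ unchanged. Hence $j_\infty$ is **periodic in $L$ with period $2\lambda$**.

If $L$ is a multiple of $2\lambda$, then $X=0$ at all times and the two terms of (16) cancel. The current $j_\infty$ then **vanishes at every amplitude and gate voltage**.

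#### 2. Weak wave

Suppose that $n$ and $\gamma$ are continuously differentiable near $E$. To first order in $U$, Eq. (9) gives
$$
qX=-U\,\frac{\gamma'}{\gamma}\,(1-\cos a)\sin\varphi .
$$
The difference of densities in (16) is $\nu U\,qX\sin\varphi$ to leading order. Therefore

$$
j_\infty=-2ewU^2\,\nu(E)\,\frac{d\ln\gamma}{dE}\,\sin^2\frac{qL}{4}. \tag{21}
$$

This includes arbitrary mode mixing. Electrons move along with the wave where the localization length grows with energy, and against it where the localization length decreases.

### B. Shape of the giant oscillations

Let the impurity potential be uniform across the channel. The Hamiltonian is then a direct sum of single-mode problems, and their currents add. Result 1 may be applied to a localized upper mode while Result 2 is applied to nearly ballistic lower modes.

Near a threshold $\epsilon_n$, weak lattice disorder acts as white noise, $\langle W(x)W(x')\rangle=D\,\delta(x-x')$. With $m$ the effective mass, define
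$$
k_0=\Big(\frac{2m^2D}{\hbar^4}\Big)^{1/3},\qquad E_0=\frac{\hbar^2k_0^2}{2m},\qquad z=\frac{\epsilon_n-E}{E_0}.
$$
In this band-edge limit the density and the Lyapunov exponent are known exactly [17]:

$$
n=\frac{k_0}{\pi^2Z(z)},\qquad \gamma=\frac{k_0}{2}\,\frac{Z'(z)}{Z(z)},\qquad Z={\rm Ai}^2+{\rm Bi}^2 . \tag{22}
$$

Substituted into (9) and (16), these functions determine the peak at any $U/E_0$.

For $U\ll E_0$ we use (21). The factor $(\ln Z)'$ cancels between $\nu$ and $\gamma$, and $k_0/E_0^2=2/D$. One mode thus contributes

$$
\boxed{\;j_n=\frac{4ewU^2}{D}\,\sin^2\frac{qL}{4}\int dE\,(-f_0')\,F\Big(\frac{\epsilon_n-E}{E_0}\Big),\qquad F=\frac{(\ln Z)''}{\pi^2Z}\;} \tag{23}
$$

The line shape $F$ contains no parameters. It is strictly positive, because the representation [18]
$$
Z=\pi^{-3/2}\int_0^\infty t^{-1/2}e^{zt-t^3/12}\,dt
$$
shows that $(\ln Z)''$ is a variance. The values of the Airy functions at the origin and their asymptotic forms give

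$$
F(0)\approx0.107,\qquad F\simeq\frac{1}{2\pi|z|^{3/2}}\ \ (z\to-\infty),\qquad F\simeq\frac1\pi\,e^{-4z^{3/2}/3}\ \ (z\to+\infty). \tag{24}
$$

At low temperature each threshold therefore produces a peak of width of order $E_0\propto D^{2/3}$. Its height is of order $ewU^2/D$ and does not depend on $m$ or $\hbar$.

### C. Crossover to the ballistic channel

#### 1. Weak wave

Let $\ell=1/2\gamma$. At $U=0$ we have $S=L/\ell$ and $d=-x/\ell$, and we define $\Pi(x)=-dp/dx$. Equation (19) implies
$$
\partial_dp=\ell\,\Pi,\qquad \partial_Sp=\tfrac14\partial_d^2p=-\tfrac14\ell^2\,\Pi' .
$$
The wave changes the arguments of $p$ by
$$
\delta d=-\gamma'\!\int{\rm sgn}(x'-x)\,V(x')\,dx',\qquad \delta S=-2\gamma'\!\int V(x')\,dx' .
$$

The unperturbed $p$ drops out of (20) after integration over $\varphi$. In the remaining terms we use $\oint\partial_\varphi V(x)\,V(x')\,d\varphi=\pi U^2\sin q(x-x')$ and integrate over $x'$. For a parabolic mode of velocity $v$, with $\nu=1/\pi\hbar v$ and $\ell=\hbar^2v^2/D$, this gives

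$$
\langle j\rangle=\frac{2ewU^2}{\pi\hbar mv^3}\,\Phi,\qquad
\Phi=\int_{-L/2}^{L/2}\Big[\Pi\,(1-\cos a\cos qx)+\frac{\ell}{2}\,\Pi'\sin a\sin qx\Big]dx . \tag{25}
$$

For $S\ll1$ one has $\Pi\simeq1/\ell$, and therefore
$$
\Phi\simeq \frac{L}{\ell}\Big(1-\frac{\sin qL}{qL}\Big).
$$
This is the small current on a conductance plateau.

For $S\gg1$ the integral can be extended to the whole line. By (19), $\Pi$ is a Gaussian convolved with $(\zeta\tanh\zeta)''/2$, so its Fourier transform factorizes. With $\kappa=\pi q\ell/2$,

$$
\Phi=1-e^{-q^2\ell L/4}\,\frac{\kappa^2\cosh\kappa}{\sinh^2\kappa}\Big(\cos a+\frac{q\ell}{2}\sin a\Big)+O(e^{-S/4}). \tag{26}
$$

When $q^2\ell L\ll1$, this reduces to $2\sin^2(qL/4)$, and (25) coincides with the tail of (23). For longer channels the geometric oscillations are damped and $\Phi\to1$.

#### 2. Short waves of arbitrary amplitude

Let $qL\to\infty$ at fixed $\bar S=2\bar\gamma L$, where $n$ and $\gamma$ are now evaluated at $E-U\cos\theta$. Let $\mathcal G(\theta)$ be a periodic primitive of $\gamma-\bar\gamma$.

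The lengths $s_{L,R}$ differ from their uniform values by $\pm2\mathcal G(qx-\varphi)/q$, plus terms that depend only on $\varphi$. All these corrections are $O(1/qL)$, so we expand $p$ to first order about its uniform value $p_0(x)$.

The terms that depend only on $\varphi$ multiply a rapidly oscillating function of $x$ with zero mean, and they drop out. What remains is $\delta p=p_0'(x)\,\mathcal G/(q\bar\gamma)$. Integrating by parts in $\varphi$ and using $\int p_0'\,dx=-\langle R\rangle$, we find

$$
\langle j\rangle\to2ew\,\langle R\rangle\Big(\bar n-\frac{\overline{n\gamma}}{\bar\gamma}\Big). \tag{27}
$$

The bracket has the form found for a classical conductor with a local resistivity proportional to $\gamma$ (compare Ref. [19]). All interference effects are contained in the factor $\langle R\rangle$, evaluated at $\bar S$. In particular, $\Phi\to\langle R\rangle$ for a weak wave.

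## V. Discussion

Equation (15) has a simple meaning. The wave fills and empties localized states everywhere in the channel. States to the left of the watershed trade electrons with the left reservoir, and the others with the right one. A fixed watershed would give no net transfer. The wave, however, also modulates the localization length and so moves the watershed. Some states are then filled from one side and emptied to the other.

We can now compare with Ref. [2]. At low temperature and for short waves, its result can be rewritten as Eq. (25) with

$$
\Phi_{\rm TG}=\frac{S}{1+S}\;\frac{1}{1+(1+S)^2/(qL)^2}, \tag{28}
$$

where $S$ stands for the ratio of the impurity and escape rates. The prefactor in (25) agrees exactly. The first factor of (28) is the incoherent approximation to $\langle R\rangle$, which Eq. (27) replaces by the exact value.

The second factor cuts the current off at $q\ell\sim1$ and thereby fixes the position and height of the peak in Ref. [2]. It arises from a relaxation operator that does not conserve the number of electrons, and Eq. (26) has no such cutoff. The current continues to grow as $v^{-3}$ until the Fermi wave number is of order $k_0$. For $q\ll k_0$, and away from the zeros of $\sin(qL/4)$, the low-temperature peak is thus higher than that of Ref. [2] by a factor of order $(k_0/q)^{3/2}$. Its position and width do not depend on $q$.

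The theory has three limitations.

- The limit $\omega\to0$ is taken before $L\to\infty$. Physically, the period must exceed the escape time from the middle of the channel, which is estimated to grow as $e^{\gamma L}$ [10]. The opposite order of limits is a different problem [20], and we have not calculated finite-frequency corrections.
- Electron interaction enters only through the prescribed profile of the screened wave.
- With mode mixing, Eqs. (16) and (21) remain valid, but we have not obtained a closed form for $\gamma(E)$ near the higher thresholds.

Within these limits, Eq. (21) can be tested independently of any model of the impurities. It predicts the sign and the gate-voltage dependence of the current from the density of states and the decay length of the static conductance. The zeros at $L=2\lambda,4\lambda,\dots$ provide a second test, which holds at any acoustic power.
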